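\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\Gamma}
\DeclareMathOperator{\tr}{tr}

\title{A characterization of the dual polar graphs\\ by a single generalized quadrangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a non-bipartite geometric distance-regular graph of diameter $D\geq 10$ is a dual polar graph as soon as it contains one thick generalized quadrangle whose lines are Delsarte cliques. Thus, for $c_2\geq 3$ and $D\geq 10$, all hypotheses on $a_3$, $c_3$ and $c_4$ can be removed from a characterization of Qiao and Koolen. We also show that, for every $D\geq 4$, their extremal condition on $c_4$ can be replaced by the inequality $c_2\geq a_1+2$.

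{\bf Keywords}: Geometric distance-regular graphs, Dual polar graphs, Generalized quadrangles, Regular near polygons

{\bf Mathematics Subject Classification}: 05E30, 05C50, 51E12, 51E24
\end{abstract}

\section{Introduction}

This paper is concerned with recognizing the dual polar graphs among the geometric distance-regular graphs of Godsil \cite{G93}. The classical result in this direction is due to Brouwer and Wilbrink \cite{BW83}, with a correction by De Bruyn \cite{B06}: a thick regular near $2D$-gon with $D\geq 4$ and $c_2\geq 3$ is a dual polar graph. Here the equations $a_i=c_ia_1$ are required for all $i\leq D$.

Qiao and Koolen \cite[Theorem 1.1]{QK} showed that the first few of these equations suffice if $c_3$ or $c_4$ is extremal. They consider a non-bipartite geometric distance-regular graph with valency $k$, smallest eigenvalue $\theta_{\min}=-k/(a_1+1)$, $D\geq4$ and $c_2\geq2$. They conclude that it is $^2A_{2D-1}(\sqrt q)$, $B_D(q)$ or $C_D(q)$ under either of the conditions\footnote{The equation $a_i=c_ia_1$ is misprinted as $a_i=c_i(a_1+1)$ in the statement in \cite{QK}.}
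\begin{align}
a_i&=c_ia_1\ (i\leq2), & c_3&=(a_1^2+a_1+1)(a_1+c_2+1),\label{eq:qk1}\\
a_i&=c_ia_1\ (i\leq3), & c_4&=(a_1^2+2a_1+2)(c_3-(a_1+1)^2).\label{eq:qk2}
\end{align}
The extremal case $c_2=(a_1+1)^2+1$ had been treated in \cite{KQ17}. The recent characterizations of Lv and Koolen \cite{LK26} concern the geometric graphs with $\theta_{\min}\neq-k/(a_1+1)$.

Our main result needs no extremal condition, and it covers all five families of non-bipartite dual polar graphs.

\begin{theorem}\label{thm:main1}
Let $\g$ be a non-bipartite geometric distance-regular graph with valency $k$, diameter $D$ and smallest eigenvalue $-k/s$. Assume that $D\geq 10$, or that $D\geq 7$ and $a_D\neq0$. Then the following are equivalent:
\begin{enumerate}[i)]
\item $a_1=s-1$, $a_2=c_2a_1$ and $c_2\geq 3$,
\item some subgraph of $\g$, not necessarily induced, is the collinearity graph of a generalized quadrangle of order $(s,r)$ with $r\geq2$,
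\item $\g$ is one of the dual polar graphs $^2A_{2D-1}(\sqrt q)$, $B_D(q)$, $C_D(q)$, $^2A_{2D}(\sqrt q)$ and $^2D_{D+1}(q)$.
\end{enumerate}
\end{theorem}

The proof studies the number $\gamma_i$ of nearest vertices that a vertex has on a Delsarte clique at distance $i$. The spectral gap of the quadrangle forces the sequence $(\gamma_i)$, once it exceeds $1$, to grow so fast that at most three of its terms lie strictly between $1$ and $s$. Hence many of its terms equal $1$. We finish with the covering method of Tits \cite{T81} and Brouwer and Cohen \cite{BC83,BC86}.

For the three families that occur in \cite{QK} we can reach smaller diameters.

\begin{theorem}\label{thm:main2}
Let $\g$ be a non-bipartite geometric distance-regular graph with valency $k$, diameter $D\geq4$ and smallest eigenvalue $-k/(a_1+1)$, such that $a_2=c_2a_1$ and $c_2\geq a_1+2$. Then $\g$ is $^2A_{2D-1}(\sqrt q)$, $B_D(q)$ or $C_D(q)$ in each of the following cases:
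\begin{enumerate}[i)]
\item $a_3=c_3a_1$,
\item $D\geq5$ and $a_D\neq0$,
\item $D\geq8$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main2} rests on a new upper bound for $c_3$ (Proposition \ref{prop:c3}). It sharpens the Haemers--Mathon bound (see \cite{BV13} and \cite[Lemma 3.3]{QK}), whose case of equality is (\ref{eq:qk1}).

We do not know whether Theorem \ref{thm:main1} holds for all $D\geq4$. It fails for $D=3$. The cases that remain open are described in Remark \ref{rmk:open}.

Section \ref{sec:pre} collects definitions and known results. In Section \ref{sec:char} we study the growth of the numbers $\gamma_i$ and prove Theorem \ref{thm:main1}. In Section \ref{sec:c3} we bound $c_3$ and prove Theorem \ref{thm:main2}.

\section{Preliminaries}\label{sec:pre}

We refer to \cite{BCN} for distance-regular graphs and near polygons, to \cite{PT} for generalized quadrangles, and to \cite{R89} for chamber systems and buildings.

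Throughout, $\g$ is a finite distance-regular graph with valency $k$, diameter $D$, intersection numbers $a_i,b_i,c_i$ and smallest eigenvalue $\theta_{\min}$. The set of vertices at distance $i$ from $x$ is $\g_i(x)$, and $\g(x)=\g_1(x)$. The {\em standard sequence} of $\theta_{\min}$ is determined by $u_0=1$ and
\begin{equation}\label{eq:std}
c_iu_{i-1}+a_iu_i+b_iu_{i+1}=\theta_{\min}u_i\qquad(0\leq i\leq D),
\end{equation}
where $c_0=b_D=0$. We have $(-1)^iu_i>0$, and there is a map $x\mapsto\hat x$ from the vertices to a Euclidean space with $\langle\hat x,\hat y\rangle=u_{d(x,y)}$ (see \cite[Corollary 4.1.2 and Proposition 4.4.1]{BCN}).

A {\em Delsarte clique} is a clique with $1-k/\theta_{\min}$ vertices. We call $\g$ {\em geometric} if its edges are partitioned by a family of Delsarte cliques. For such a graph we put $s=-k/\theta_{\min}$. This is an integer, and $s\geq2$ if $\g$ is not bipartite. The next lemma is known (cf.\ \cite{BHK07} and \cite[Section 2]{QK}).

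\begin{lemma}\label{lm:gamma}
Let $\g$ be geometric. Every vertex $x$ has distance at most $D-1$ from every Delsarte clique $C$, and if $d(x,C)=i$ then $\gamma_i:=|\g_i(x)\cap C|$ depends only on $i$. Moreover:
\begin{enumerate}[i)]
\item $1=\gamma_0\leq\gamma_1\leq\cdots\leq\gamma_{D-1}\leq s$, and $\gamma_i+\gamma_{D-1-i}\leq s+1$ for $0\leq i\leq D-1$.
\item $\gamma_{D-1}=s$ if and only if $a_D=0$.
\item For $1\leq m\leq D-1$, we have $\gamma_m=1$ if and only if $a_i=c_i(s-1)$ for all $i\leq m$. In this case $u_i=(-1/s)^i$ for all $i\leq m+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vector $\sum_{y\in C}\hat y$ has squared length $(s+1)(1+su_1)=0$. Its inner product with $\hat x$ shows that $\gamma_i\leq s$, so that $i\leq D-1$, and that
\begin{equation}\label{eq:gamma}
\gamma_iu_i+(s+1-\gamma_i)u_{i+1}=0.
\end{equation}
This determines $\gamma_i$. When $x$ moves one step towards $C$, its set of nearest vertices in $C$ is replaced by a subset, so the $\gamma_i$ are non-decreasing. Extend an edge $yy'$ of $C$ to a geodesic $x,\ldots,y,y',\ldots,x'$ of length $D$ with $d(x,y)=i$. Then $d(x,C)=i$, $d(x',C)=D-1-i$, and no vertex of $C$ is nearest to both $x$ and $x'$. This proves i).

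Equations (\ref{eq:std}) and (\ref{eq:gamma}) give $c_D=k\gamma_{D-1}/s$, whence ii). If $1\leq i\leq D-1$ and $u_{i-1}=-su_i$, then (\ref{eq:std}) becomes
\[
b_i(su_{i+1}+u_i)=(s+1)\bigl(c_i(s-1)-a_i\bigr)u_i .
\]
Now iii) follows from (\ref{eq:gamma}) by induction.
\end{proof}

We say that $\g$ has {\em order $(s,t)$} if each $\g(x)$ induces a disjoint union of $t+1$ cliques with $s$ vertices. Its maximal cliques are then called {\em lines}. A geometric graph with $a_1=s-1$ has order $(s,t)$ with $t+1=k/s$. A {\em regular near $2D$-gon} is a distance-regular graph of order $(s,t)$ with $a_i=c_ia_1$ for all $i\leq D$. In such a graph every line has a unique vertex nearest to any given vertex.

For $D=2$ these are the collinearity graphs of the generalized quadrangles. A generalized quadrangle of order $(s,r)$ has $(r+1)(sr+1)$ lines, and its collinearity graph has eigenvalues $s(r+1)$, $s-1$ and $-r-1$. If $r\geq2$, then $s\leq r^2$ by Higman's inequality \cite[1.2.3]{PT}. An {\em ovoid} is a set of points meeting every line exactly once. It has $sr+1$ points.

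We will often use the following condition, which does not involve eigenvalues:
\begin{equation}\tag{$N_m$}
\text{$\g$ has order $(s,t)$ with $s\geq2$,\quad $c_2\geq2$,\quad and\quad $a_i=c_ia_1$ for all $i\leq m$.}
\end{equation}
Whenever it holds, we put $q=c_2-1$. An induced subgraph $\Delta$ is {\em strongly closed} if it contains every vertex $z$ with $d(x,z)+d(z,y)\leq d(x,y)+1$ for some $x,y\in\Delta$.

\begin{lemma}\label{lm:closed}
Suppose that $(N_m)$ holds, where $2\leq m\leq D-1$.
\begin{enumerate}[i)]
\item Two vertices $x,y$ at distance $i$, $1\leq i\leq m$, lie in a strongly closed subgraph $\Delta(x,y)$ of diameter $i$. It is a regular near $2i$-gon of order $(s,c_i-1)$ with the same $c_1,\ldots,c_i$ as $\g$, and it lies in every strongly closed subgraph containing $x$ and $y$.
\item If $\Delta$ is strongly closed and $w\notin\Delta$ is adjacent to $z\in\Delta$, then $d(w,y)=d(z,y)+1$ for all $y\in\Delta$.
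\end{enumerate}
\end{lemma}
\begin{proof}
The existence of $\Delta(x,y)$ is Hiraki's theorem \cite[Theorem 1.1]{H99} (see also \cite[Proposition 11.3]{DKT}). Its additional hypothesis $c_{m-1}<c_m$ holds by \cite[Theorem 5.2.1]{BCN}, as $\g$ has an induced quadrangle.

Let $v,w$ be adjacent vertices of a strongly closed subgraph $\Delta$. Consider the neighbors of $v$ in $\Delta$ and the neighbors of $w$ in $\Delta$, both off the line $vw$. The edges between these two sets form a $q$-regular bipartite graph. Hence $\Delta$ is regular, and its valency is $a_i+c_i$ if its diameter is $i$. So a strongly closed subgraph has no proper strongly closed subgraph of the same diameter. As intersections of strongly closed subgraphs are strongly closed, i) follows. Part ii) is immediate from the definition.
\end{proof}

Assume now that $(N_3)$ holds and $D\geq4$. The strongly closed subgraphs of diameter $2$ and $3$ are called {\em quads} and {\em hexes}. By Lemma \ref{lm:closed}, two intersecting lines lie in a unique quad, and a quad and a line meeting it in a single vertex lie in a unique hex. Two distinct quads through a vertex $z$ meet in $\{z\}$ or in a line.

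Let $\Pi_z$ be the linear space whose points are the lines through $z$ and whose blocks are the quads through $z$. A hex through $z$ is a subspace of $\Pi_z$, namely a $2$-$(c_3,q+1,1)$ design with more than one block. Each point of this design lies on
\[
\rho=(c_3-1)/q\geq q+1
\]
of its blocks, with equality if and only if the design is a projective plane. The following lemma goes back to Brouwer and Wilbrink \cite{BW83}.

\begin{lemma}\label{lm:hex}
Suppose that $(N_3)$ holds and $D\geq4$. Let $Q$ be a quad in a hex $H$.
\begin{enumerate}[i)]
\item If a quad $Q'\subseteq H$ meets $Q$ in a single vertex $z$, and $x\in Q'\cap\g_2(z)$, then $d(x,Q)=2$.
\item If $x\in H$ and $d(x,Q)\geq2$, then $\g_2(x)\cap Q$ is an ovoid of $Q$ and $c_3\geq(q+1)(sq+1)$.
\item Either $c_3=q^2+q+1$ or $c_3\geq(q+1)(sq+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) A neighbor of $x$ in $Q$ would be adjacent to $z$ by Lemma \ref{lm:closed} ii), and so would lie in $Q'$.

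ii) As $H$ has diameter $3$, every line of $Q$ has exactly one vertex at distance $2$ from $x$. This gives the ovoid. Let $y\neq y'$ be two of its points, and suppose that $\Delta(x,y)$ and $\Delta(x,y')$ share a line through $x$. This line contains neighbors $w$ of $y$ and $w'$ of $y'$, so $d(w,y')\leq2$. But $d(w,y')=3$ by Lemma \ref{lm:closed} ii). So these $sq+1$ quads contain $(q+1)(sq+1)$ distinct lines of $H$ through $x$.

iii) If $\rho>q+1$, then the design has two disjoint blocks, and we apply i) and ii).
\end{proof}

We need two more published results.

\begin{theorem}[\cite{BW83,B06}]\label{thm:bw}
A regular near octagon of order $(s,t)$ with $s\geq2$ and $c_2=q+1\geq3$ has $c_3=q^2+q+1$.
\end{theorem}

A {\em $2$-covering} of connected chamber systems is a type-preserving morphism that maps each residue of rank $2$ isomorphically onto a residue of rank $2$.

\begin{theorem}[Tits \cite{T81}, see {\cite[Chapter 4]{R89}}]\label{thm:tits}
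Every $2$-covering of a building by a connected chamber system is an isomorphism. If all rank $3$ residues of a connected chamber system of finite rank and Coxeter type $M$ are buildings, then its universal $2$-cover is a building of type $M$.
\end{theorem}

\section{Characterization of dual polar graphs}\label{sec:char}

We first show that any configuration of Delsarte cliques with a spectral gap restricts the whole sequence $(\gamma_i)$. Let $\g$ be geometric. A {\em subgeometry of order $(s,r)$} is a connected partial linear space whose points are vertices of $\g$, whose lines are Delsarte cliques, and which has $r+1$ lines through each point.

\begin{lemma}\label{lm:gap}
Let $\g$ be geometric, and let $\Delta$ be a subgeometry of order $(s,r)$ having two points $y,y'$ with $d(y,y')=2$. Let $\theta$ be the second largest eigenvalue of the collinearity graph of $\Delta$. Given $0\leq i\leq D-2$, choose a vertex $x$ with $d(x,y)=i$ and $d(x,y')=i+2$. Let $\alpha$ and $\beta$ be the numbers of lines of $\Delta$ at distance at most $i$ and at least $i+1$ from $x$, respectively. Then
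\begin{equation}\label{eq:gap}
\frac{\alpha}{\gamma_{i+1}}+\frac{\beta}{s+1-\gamma_i}\leq\frac{(\alpha+\beta)(r+1)}{s(r+1)-\theta}.
\end{equation}
In particular,
\begin{equation}\label{eq:min}
\min\{\gamma_i,\ s+1-\gamma_{i+1}\}\leq1+\frac{\theta}{r+1}.
\end{equation}
\end{lemma}
\begin{proof}
The vertex $x$ exists since $i+2\leq D$. Call the $\alpha$ lines {\em near} and the $\beta$ lines {\em far}. The lines through $y$ are near and those through $y'$ are far, so $\alpha\beta\neq0$. For a point $p$, let $f(p)$ and $g(p)=r+1-f(p)$ be the numbers of near and far lines through $p$.

Let $N$ be the point-line incidence matrix of $\Delta$. Then $NN^T-(r+1)I$ is the adjacency matrix of the collinearity graph. Hence $N^TN$ has eigenvalue $(s+1)(r+1)$ on the all-ones vector, and its other eigenvalues are at most $\theta+r+1$. Applying this to the characteristic vector of the near lines gives
\[
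\sum_pf(p)^2\leq(s+1)(r+1)\frac{\alpha^2}{\alpha+\beta}+(\theta+r+1)\frac{\alpha\beta}{\alpha+\beta}.
\]
Since $\sum_pf(p)=(s+1)\alpha$, we obtain
\begin{equation}\label{eq:lower}
\sum_pf(p)g(p)\geq\bigl(s(r+1)-\theta\bigr)\frac{\alpha\beta}{\alpha+\beta}>0.
\end{equation}

A point on both a near and a far line belongs to $M=\Delta\cap\g_{i+1}(x)$. Put $X=\sum_{p\in M}f(p)$ and $Y=\sum_{p\in M}g(p)$, so that $X+Y=(r+1)|M|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:upper}
\sum_pf(p)g(p)\leq(r+1)X-\frac{X^2}{|M|}=\frac{r+1}{X^{-1}+Y^{-1}}.
\end{equation}
A near line has at most $s+1-\gamma_i$ points in $M$, and a far line has at most $\gamma_{i+1}$. So $X\leq\alpha(s+1-\gamma_i)$ and $Y\leq\beta\gamma_{i+1}$. Combining this with (\ref{eq:lower}) and (\ref{eq:upper}) gives (\ref{eq:gap}). It follows that $\max\{\gamma_{i+1},s+1-\gamma_i\}\geq s-\theta/(r+1)$, which is (\ref{eq:min}).
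\end{proof}

For a non-bipartite geometric graph, let $j$ be the number of indices $i$ with $\gamma_i=1$, and let $e$ be the number with $2\leq\gamma_i\leq s-1$. By Lemma \ref{lm:gamma}, at most $j$ indices have $\gamma_i=s$, and none does if $a_D\neq0$. Therefore
\begin{equation}\label{eq:D}
D\leq2j+e,\qquad\text{and}\qquad D=j+e\ \text{ if }a_D\neq0.
\end{equation}
The next two lemmas bound $e$.

\begin{lemma}\label{lm:gq}
Let $\g$ be non-bipartite and geometric, and suppose that some subgeometry $Q$ is a generalized quadrangle of order $(s,r)$ with $r\geq2$. Then $e\leq3$. If $r\geq s$, then $e\leq1$.
\end{lemma}
\begin{proof}
Any two points of $Q$ have distance at most $2$ in $\g$. As a Delsarte clique is a maximal clique, some two points $y,y'$ have distance exactly $2$. Fix $0\leq i\leq D-2$, and let $a\leq b$ be the two numbers $\gamma_i$ and $s+1-\gamma_{i+1}$ in non-decreasing order. We claim that
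\begin{equation}\label{eq:growth}
a\leq\frac{s+r}{r+1}\leq r\qquad\text{and}\qquad s+1-b\geq1+r(a-1).
\end{equation}
The first part follows from (\ref{eq:min}) with $\theta=s-1$ and from $s\leq r^2$.

For the second part, take $x,\alpha,\beta$ as in Lemma \ref{lm:gap}. Every point of $Q$ has distance $i$, $i+1$ or $i+2$ from $x$. Each of the $r+1$ lines through $y$ therefore has $\gamma_i-1$ further points in $\g_i(x)$, and each of these points is on $r$ further near lines. All these lines are distinct, as $Q$ has no triangles. The same count applies to $y'$, $\g_{i+2}(x)$ and the far lines. Thus
\[
\frac{\alpha}{r+1}\geq1+r(\gamma_i-1),\qquad\frac{\beta}{r+1}\geq1+r(s-\gamma_{i+1}).
\]
Put $\mu=\alpha/(r+1)$ if $a=\gamma_i$, and $\mu=\beta/(r+1)$ otherwise. Then $\mu\geq1+r(a-1)$. Since $\alpha+\beta=(r+1)(sr+1)$, inequality (\ref{eq:gap}) reads
\[
\frac{\mu}{s+1-b}+\frac{sr+1-\mu}{s+1-a}\leq r+1.
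\]
The left-hand side is non-decreasing in $\mu$, so we may replace $\mu$ by $1+r(a-1)$. The second fraction then equals $r$, and (\ref{eq:growth}) follows.

Suppose that $e\geq4$, say $2\leq\gamma_{i-1}\leq\gamma_i\leq\gamma_{i+1}\leq\gamma_{i+2}\leq s-1$. If $\gamma_i+\gamma_{i+1}\leq s+1$, then (\ref{eq:growth}) for the indices $i$ and $i-1$ gives
\[
r\geq\gamma_i\geq1+r(\gamma_{i-1}-1)\geq r+1.
\]
If $\gamma_i+\gamma_{i+1}>s+1$, then (\ref{eq:growth}) for the indices $i$ and $i+1$ gives
\[
r\geq s+1-\gamma_{i+1}\geq1+r(s-\gamma_{i+2})\geq r+1.
\]
Both are impossible, so $e\leq3$. If $r\geq s$, then $(s+r)/(r+1)<2$. Hence $a=1$ for every $i$, which means that $e\leq1$.
\end{proof}

\begin{lemma}\label{lm:hexgap}
Let $\g$ be geometric with $D\geq4$, and suppose that $(N_3)$ holds with $q\geq2$ and $c_3\neq q^2+q+1$. Then $e\leq1$.
\end{lemma}
\begin{proof}
A hex is a subgeometry of order $(s,c_3-1)$. From its intersection array, its eigenvalues are $sc_3$, $-c_3$ and the two roots of
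\[
(\theta-s+1)\bigl(\theta-(s-1)c_2\bigr)=s(c_3-c_2).
\]
By Lemma \ref{lm:hex}, $c_3\geq c_2(2s+1)$. If $\theta\geq c_3$, then the first factor on the left exceeds $c_3/2$ and the second exceeds $2s$. So both roots are smaller than $c_3$, and the right-hand side of (\ref{eq:min}) is smaller than $2$.
\end{proof}

Next we treat the case $c_3=q^2+q+1$. The method is that of Brouwer and Cohen \cite{BC83,BC86}, and its last step is a trace argument in the style of Benson \cite{Be70}. We give the details because $\g$ is not assumed to be a near polygon.

\begin{proposition}\label{prop:local}
Suppose that $D\geq4$ and that $(N_3)$ holds with $q\geq2$ and $c_3=q^2+q+1$. Then $\g$ is a dual polar graph.
\end{proposition}
\begin{proof}
In a hex $H$, every vertex is within distance $1$ of every quad, by Lemma \ref{lm:hex} ii). By Lemma \ref{lm:closed} ii), $H$ is thus a classical near hexagon. Cameron's theorem \cite{C82} says that the classical near polygons are the dual polar spaces. So the flags (vertex, line, quad) of $H$ form a building of type $C_3$.

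Any three non-collinear points of $\Pi_z$ lie in a subspace that is a projective plane of order $q$. Hence $\Pi_z$ is a projective space of order $q$. It has $t+1>c_3$ points, so its dimension $n-1$ is independent of $z$, and $n\geq4$. For a line $L$ through $z$, the quotient $\Pi_L=\Pi_z/L$ has the quads on $L$ as points and the hexes on $L$ as lines. So it does not depend on $z\in L$. For a quad $Q$ on $L$, the quotient $\Pi_Q=\Pi_z/Q=\Pi_L/Q$ is a projective space on the set of hexes containing $Q$. As $Q$ is connected, it depends neither on $z$ nor on $L$.

We define a chamber system $\mathcal X$ with types $0,1,\ldots,n-1$. A chamber is a tuple $(z,F_1,\ldots,F_{n-1})$, where $z$ is a vertex and $F_1\subset\cdots\subset F_{n-1}$ is a maximal flag of $\Pi_z$. Thus $F_1$, $F_2$ and $F_3$ are a line, a quad and a hex. For $i\geq1$, two chambers are $i$-adjacent if they have the same vertex and their flags differ at most in $F_i$. They are $0$-adjacent if they have the same line $F_1$ and induce the same flag in $\Pi_{F_1}$. As $\g$ is connected, so is $\mathcal X$.

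The residues obtained by omitting the type $0$, $1$ or $2$ are, respectively,
\[
\mathrm{Flags}(\Pi_z),\qquad L\times\mathrm{Flags}(\Pi_L),\qquad\mathrm{Flags}(Q)\times\mathrm{Flags}(\Pi_Q).
\]
These are buildings, and they show that $\mathcal X$ has type $C_n$, with the double bond between $0$ and $1$. They contain all rank $3$ residues except those of type $\{0,1,2\}$. On such a residue the hex $F_3$ is constant, and passing to $(z,F_1,F_2)$ is a $2$-covering of the building of $F_3$, hence an isomorphism. By Theorem \ref{thm:tits}, the universal $2$-cover $\mathcal B$ of $\mathcal X$ is a building of type $C_n$.

The panels of $\mathcal B$ have $s+1$ or $q+1$ chambers, so $\mathcal B$ is finite and thick. By Tits' classification \cite{T74}, it belongs to a finite classical polar space of rank $n$. Its residues of type $\{1,\ldots,n-1\}$ are the vertices of a dual polar graph $\widetilde\g$, two of them being adjacent if they contain $0$-adjacent chambers. The same construction applied to $\mathcal X$ gives $\g$. The numbers $s$ and $q$ are powers of one prime $p$, and by \cite[Theorem 9.4.3]{BCN} the eigenvalues of $\widetilde\g$ are
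\[
\theta_i=s\,\frac{q^{n-i}-1}{q-1}-\frac{q^i-1}{q-1}\qquad(0\leq i\leq n).
\]
So $\theta_0\equiv0\pmod p$ and $\theta_i\equiv-1\pmod p$ for $i\geq1$.

Suppose that $\mathcal B\to\mathcal X$ is not an isomorphism. Then it has a deck transformation $\sigma\neq1$, and $\sigma$ fixes no chamber. By Theorem \ref{thm:tits}, every residue of $\mathcal B$ of type $\{1,\ldots,n-1\}$ maps injectively to $\mathcal X$. So $\sigma$ fixes no vertex of $\widetilde\g$. Adjacent vertices of $\widetilde\g$ have distinct images in $\g$, so $\sigma$ maps no vertex to a neighbor. Let $\widetilde A$ be the adjacency matrix of $\widetilde\g$, let $S$ be the permutation matrix of $\sigma$, and let $\chi_i$ be the trace of $S$ on the eigenspace of $\theta_i$. Then $\chi_0=1$ and
\[
0=\tr\bigl(S(\widetilde A+I)\bigr)=\theta_0+1+\sum_{i=1}^n(\theta_i+1)\chi_i .
\]
As the $\chi_i$ are algebraic integers, this makes $1/p$ an algebraic integer, a contradiction. Hence $\g\cong\widetilde\g$.
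\end{proof}

\begin{corollary}\label{cor:four}
If $D\geq4$ and $(N_4)$ holds with $c_2\geq3$, then $\g$ is a dual polar graph.
\end{corollary}
\begin{proof}
If $D=4$, then $\g$ is a regular near octagon. If $D\geq5$, then it contains one with the same $s$, $c_2$ and $c_3$, by Lemma \ref{lm:closed}. Apply Theorem \ref{thm:bw} and Proposition \ref{prop:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
The graphs in iii) satisfy i) by \cite[Theorem 9.4.3]{BCN}. If i) holds, then so does $(N_2)$, and Lemma \ref{lm:closed} gives ii) with $r=c_2-1$.

Assume ii). The lines of the quadrangle have $s+1$ points, so they are Delsarte cliques, and $e\leq3$ by Lemma \ref{lm:gq}. Under either assumption on $D$, (\ref{eq:D}) gives $j\geq4$, that is, $\gamma_3=1$. Two points of the quadrangle at distance $2$ in $\g$ show that $c_2\geq r+1\geq3$. So $(N_3)$ holds with $q\geq2$, by Lemma \ref{lm:gamma}.

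If $c_3=q^2+q+1$, then Proposition \ref{prop:local} applies. Otherwise $e\leq1$ by Lemma \ref{lm:hexgap}, and (\ref{eq:D}) gives $j\geq5$. Then $(N_4)$ holds and Corollary \ref{cor:four} applies. Hence $\g$ is a dual polar graph, and the non-bipartite ones are those listed in iii).
\end{proof}

\section{Proof of Theorem \ref{thm:main2}}\label{sec:c3}

The Haemers--Mathon bound $c_3\leq(s^2-s+1)(s+q+1)$ comes from a single hex. We improve it by using all hexes through a quad at once.

\begin{proposition}\label{prop:c3}
Let $\g$ be non-bipartite and geometric with $D\geq4$, $\gamma_3=1$ and $c_2=q+1\geq2$. Then
\[
c_3\leq q(s^2+1)+s.
\]
Consequently, if $q\geq s$, then $c_3=q^2+q+1$.
\end{proposition}
\begin{proof}
By Lemma \ref{lm:gamma}, $(N_3)$ holds and $u_i=(-1/s)^i$ for $i\leq4$. Fix a vertex $z$. All quads and hexes in this proof contain $z$. Put
\[
\lambda=\frac{(s+1)(s+q)}{s^2},\qquad\kappa=\frac{q}{s+q},
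\]
and for $x\in\g_2(z)$ put
\[
\tilde x=\hat x+\frac1s\sum_{w\in\g(x)\cap\g(z)}\hat w+\frac{q}{s^2}\,\hat z .
\]
For a quad $Q$, the set $Q^\circ=Q\cap\g_2(z)$ has $s^2q$ elements. Let $V_Q$ be the span of $\{\tilde x: x\in Q^\circ\}$, and let $P_Q$ be the orthogonal projection onto $V_Q$.

\medskip\noindent{\em Step 1: one quad.}
Let $x\in Q^\circ$. Each line of $Q$ through $z$ contains exactly one neighbor of $x$. Substituting the values $u_0,u_1,u_2$, we find that $\langle\tilde x,\hat w\rangle=0$ for all $w\in Q\setminus Q^\circ$, and that
\[
\langle\tilde x,\tilde x\rangle=\langle\tilde x,\hat x\rangle=(s^2-1)(s^2-q)/s^4 .
\]
Thus $P_Q\hat w=0$ for $w\in Q\setminus Q^\circ$, and $P_Q\hat x=\tilde x$.

The Gram matrix of $\{\hat v:v\in Q\}$ is $I-A/s+(J-I-A)/s^2$, where $A$ is the adjacency matrix of $Q$ and $J$ is the all-ones matrix. Its eigenvalues on the three eigenspaces of $A$ are $0$, $0$ and $\lambda$. So $\sum_{v\in Q}\hat v\hat v^T$ is $\lambda$ times the projection onto the span of these vectors. Multiplying by $P_Q$ on both sides, and then taking traces, we get
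\begin{equation}\label{eq:frame}
\sum_{x\in Q^\circ}\tilde x\tilde x^T=\lambda P_Q,\qquad\dim V_Q=\kappa(s-1)(s^2-q).
\end{equation}

\medskip\noindent{\em Step 2: two quads.}
Call two quads {\em linked} if they meet only in $z$ and lie in a common hex. We claim that, for $Q\neq Q'$,
\begin{equation}\label{eq:angles}
\begin{cases}
P_QP_{Q'}=0&\text{if $Q,Q'$ are not linked},\\
\|P_QP_{Q'}\|\leq\kappa\ \text{ and }\ \tr(P_QP_{Q'})=(s-1)\kappa^2&\text{if $Q,Q'$ are linked},
\end{cases}
\end{equation}
where $\|\cdot\|$ is the operator norm.

Let $x\in Q^\circ$ and $y\in Q'^\circ$. If $v\notin Q$ is adjacent to $v'\in Q\setminus Q^\circ$, then Lemma \ref{lm:closed} ii) gives $\langle\tilde x,\hat v\rangle=-\frac1s\langle\tilde x,\hat{v'}\rangle=0$. In particular, $\tilde x$ is orthogonal to $\hat v$ for all $v\in\{z\}\cup\g(z)$, and hence $\langle\tilde x,\tilde y\rangle=\langle\tilde x,\hat y\rangle$. If $Q$ and $Q'$ share a line, then $y$ has a neighbor on that line, and so $\langle\tilde x,\tilde y\rangle=0$.

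Now let $Q\cap Q'=\{z\}$. Every $w\in\g(x)\cap\g(z)$ lies outside $Q'$, so $d(w,y)=3$. Therefore
\[
\langle\tilde x,\tilde y\rangle=u_{d(x,y)}-\frac{q+1}{s^4}+\frac q{s^4}=u_{d(x,y)}-u_4 .
\]
If $d(x,y)\leq3$, then the hex $\Delta(w,y)$ contains $x$ and $z$, and hence both quads. So for quads that are not linked we always have $d(x,y)=4$, and the inner product vanishes.

If $Q$ and $Q'$ are linked, then $d(x,y)\in\{2,3\}$ by Lemma \ref{lm:hex}. Let $B$ be the $Q^\circ\times Q'^\circ$ matrix with entry $1$ if $d(x,y)=2$ and $0$ otherwise. The ovoids given by Lemma \ref{lm:hex} contain $z$, so all row and column sums of $B$ equal $sq$. The matrix of inner products $\langle\tilde x,\tilde y\rangle$ is
\[
G=\frac{s+1}{s^4}(sB-J).
\]
The matrix $sB-J$ annihilates the all-ones vector and agrees with $sB$ on its orthogonal complement, so its norm is at most $s^2q$. The squares of its entries add up to $(s-1)s^4q^2$. Thus $\|G\|\leq\lambda\kappa$ and $\tr(GG^T)=(s-1)\lambda^2\kappa^2$. By (\ref{eq:frame}), $P_QP_{Q'}$ and $G/\lambda$ have the same non-zero singular values. This proves (\ref{eq:angles}).

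\medskip\noindent{\em Step 3: all hexes on a quad.}
Every quad lies in exactly $R=(t+1-c_2)/(c_3-c_2)$ hexes, and
\begin{equation}\label{eq:R}
R\geq\rho.
\end{equation}
Indeed, take a hex $H$ and lines $L\subseteq H$ and $L'\not\subseteq H$ through $z$. Each of the $\rho$ quads of $H$ on $L$ lies in a hex together with $L'$. These hexes are distinct, and they all contain the quad on $L$ and $L'$.

Fix a quad $Q$, and let $H_1,\ldots,H_R$ be the hexes containing it. In each $H_i$ choose a line $L_i\not\subseteq Q$ through $z$. Let $\mathcal S_i$ be the set of quads of $H_i$ that contain $L_i$ and meet $Q$ only in $z$. The sets $\mathcal S_i$ are disjoint, each has $\rho-q-1$ elements, and all quads in their union $\mathcal S$ are linked to $Q$.

Let $Q'\in\mathcal S_i$. It is linked to no member of $\mathcal S_i$, as they share $L_i$. For $h\neq i$, it is linked to at most one member of $\mathcal S_h$. To see this, note that $H_i\cap H_h=Q$, so there is a unique hex on $Q'$ and $L_h$. If this hex contained two members of $\mathcal S_h$, then it would be $H_h$, which does not contain $Q'$.

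Put $T=\sum_{Q'\in\mathcal S}P_{Q'}$. Its norm equals that of the block matrix $(P_{Q'}P_{Q''})_{Q',Q''\in\mathcal S}$. This is at most the largest row sum of the symmetric matrix $(\|P_{Q'}P_{Q''}\|)$, so (\ref{eq:angles}) gives $\|T\|\leq1+(R-1)\kappa$. Using (\ref{eq:frame}) and (\ref{eq:angles}), we obtain
\[
R(\rho-q-1)(s-1)\kappa^2=\tr(P_QT)\leq\kappa(s-1)(s^2-q)\bigl(1+(R-1)\kappa\bigr).
\]
This simplifies to
\[
c_3-1=q\rho\leq q(s^2+1)+\frac{s(s^2-q)}{R}.
\]
If $\rho\geq s^2$, then the last term is smaller than $s$ by (\ref{eq:R}), and so $c_3\leq q(s^2+1)+s$. If $\rho<s^2$, this bound is obvious.

Finally, if $q\geq s$, then $(q+1)(sq+1)>q(s^2+1)+s$, and Lemma \ref{lm:hex} iii) gives $c_3=q^2+q+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Here $s=a_1+1$, and $(N_2)$ holds with $q\geq s\geq2$. By Lemma \ref{lm:closed}, $\g$ contains a generalized quadrangle of order $(s,q)$, so $e\leq1$ by Lemma \ref{lm:gq}. In cases ii) and iii), (\ref{eq:D}) gives $j\geq4$, that is, $\gamma_3=1$. In case i), we have $\gamma_3=1$ by Lemma \ref{lm:gamma}.

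Now $c_3=q^2+q+1$ by Proposition \ref{prop:c3}, and $\g$ is a dual polar graph by Proposition \ref{prop:local}. The dual polar graphs with $1<s\leq q$ are $^2A_{2D-1}(\sqrt q)$, $B_D(q)$ and $C_D(q)$.
\end{proof}

\begin{remark}\label{rmk:open}
\begin{enumerate}[i)]
\item Let $\g$ be a non-bipartite geometric distance-regular graph with $D\geq4$ that satisfies condition i) of Theorem \ref{thm:main1} but is not a dual polar graph. Our results show that $D\leq9$, and that either $\gamma_3\geq2$, or
\[
D\geq5,\qquad\gamma_3=1<\gamma_4,\qquad q<s,\qquad(q+1)(sq+1)\leq c_3\leq q(s^2+1)+s.
\]
We know no such graph, but we have not been able to exclude these cases. For $D=3$, the Witt graph with intersection array $\{30,28,24;1,3,15\}$ satisfies conditions i) and ii) of Theorem \ref{thm:main1} and is not a dual polar graph (see \cite[Section 11.4]{BCN}).

\item Theorems \ref{thm:main1} and \ref{thm:main2} do not cover $c_2=2$. In that case there are examples besides the Hamming graphs. The ternary Golay coset graph with intersection array $\{22,20,18,2,1;1,2,9,20,22\}$ (see \cite[Section 11.3]{BCN}) is geometric with $s=2$, $a_1=1$, $a_2=c_2a_1$ and $D=5$.

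\item The restriction $c_2\geq3$ loses nothing in the setting of \cite[Theorem 1.1]{QK}. By \cite[Lemmas 2.7, 3.3 and 3.4]{QK}, each of (\ref{eq:qk1}) and (\ref{eq:qk2}) makes $\g$ a regular near $2D$-gon. Suppose that $c_2=2$. Then (\ref{eq:qk1}) reads $c_3=(s^2-s+1)(s+2)$, contrary to Proposition \ref{prop:c3}. Condition (\ref{eq:qk2}) gives $c_3>s^2\geq4$ and $c_4=(s^2+1)(c_3-s^2)\leq(c_3+1)^2/4$. This contradicts the inequality $c_4\geq2+(c_3-1)(c_3-2)$, which is (\ref{eq:R}) for a regular near octagon.
\end{enumerate}
\end{remark}

\end{document}
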